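\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\epsilon}{\varepsilon}

\title{On the optimal regularity of Oseledets subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\nu$-H\"older cocycle over a Lipschitz map, we prove that on compact
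sets of nearly full measure the Oseledets subspaces are $s$-H\"older for every
$s\le\nu$ below the ratio of the Lyapunov gap to the top Lyapunov exponent of
the base. For smooth systems the same threshold governs Whitney
differentiability of all orders. The threshold cannot be raised over any smooth
conservative diffeomorphism with a positive exponent. We also find the exact
critical H\"older exponent of the Oseledets subspaces of the Kontsevich-Zorich
cocycle on almost every Teichm\"uller disk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Oseledets \cite{Os} sorts the vectors acted on by a linear
cocycle according to their exponential growth rate. It produces subspaces that
are only known to be measurable functions of the base point. By Lusin's theorem
they are continuous off a set of small measure, and one may ask how much more
is true when the cocycle is regular.

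Brin \cite{Br} proved H\"older continuity of the stable distribution on regular
blocks. Ara\'ujo, Bufetov and Filip \cite{ABF} proved it for every Oseledets
subspace of a H\"older cocycle over a Lipschitz map. Their theorem was extended
to non-invertible matrices and compact operators by Dragi\v cevi\'c and Froyland
\cite{DF}, and to Banach spaces by Luo and Zhao \cite{LZ}. These works give some
positive exponent, which depends on crude bounds for the cocycle and the base.

Here we find the best exponent. It is the Lyapunov gap of the cocycle divided by
the top Lyapunov exponent of the base, capped only by the regularity of the
data. This remains true when the ratio exceeds $1$, in which case the subspaces
are differentiable in the sense of Whitney. We prove that the ratio is optimal
over every smooth conservative base with a positive exponent, and that it is the
exact exponent for the Kontsevich-Zorich cocycle.

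A threshold of this form is familiar under uniform hypotheses, from the $C^r$
section theorem \cite{HPS} and from sharp results on Anosov splittings
\cite{Ha,HW}. The closest non-uniform antecedent that we know is due to Stark
\cite{St}. He obtained Whitney smoothness of invariant graphs of skew products
whose fiber maps contract on average. The action of a cocycle on a Grassmannian
has in general no such global contraction.

The results are stated in the rest of this section.
Section~\ref{sec:prelim} states the technical lemmas, and
Section~\ref{sec:reg} derives the regularity theorems from them. The lemmas are
proved in Section~\ref{sec:lemmata}. Section~\ref{sec:sharp} concerns
optimality, and Section~\ref{sec:KZ} the Kontsevich-Zorich cocycle.

\subsection{Lyapunov exponents of the cocycle and of the base}

Let $M$ be a Borel subset of a complete separable metric space. We truncate the
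metric so that $d\le1$. Let $f:M\to M$ be a Borel map preserving an ergodic
probability measure $\mu$, and write $x_n=f^n(x)$. Let $A$ be a Borel map from
$M$ to the real $N\times N$ matrices, not necessarily invertible, with
$\log^+\|A\|\in L^1(\mu)$. Put $A^n(x)=A(x_{n-1})\cdots A(x)$.

There are exponents $-\infty\le\chi_1<\dots<\chi_k$ and, almost everywhere, a
filtration $0=F^0_x\subset F^1_x\subset\dots\subset F^k_x=\RR^N$ with
$A(x)F^i_x\subset F^i_{f(x)}$ and
\[
\lim_{n\to\infty}\tfrac1n\log\|A^n(x)v\|=\chi_i
\qquad(v\in F^i_x\setminus F^{i-1}_x).
\]
Counted with multiplicity, the $\chi_i$ are also the growth rates of the
singular values of $A^n(x)$. If $f$ is invertible, there is an equivariant
splitting $\RR^N=E^1_x\oplus\dots\oplus E^k_x$ with
$F^i=\bigoplus_{j\le i}E^j$; for singular matrices this is due to \cite{FLQ}. We
write $G^i=\bigoplus_{j\ge i}E^j$. The \emph{gaps} are
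\[
\gamma_i=\chi_{i+1}-\chi_i\quad(1\le i<k),\qquad \gamma_0=\gamma_k=+\infty .
\]

We measure the regularity of $f$ and $A$ pointwise, by
\begin{gather*}
\Lip(f,x)=\sup_{y\ne x}\frac{d(f(x),f(y))}{d(x,y)},\qquad
\lip(f,x)=\limsup_{y\to x}\frac{d(f(x),f(y))}{d(x,y)},\\
\Hol_s(A,x)=\sup_{y\ne x}\frac{\min\{1,\|A(x)-A(y)\|\}}{d(x,y)^s}.
\end{gather*}
Here $\lip=0$ at isolated points. These functions are universally measurable.
When $\log^+\Lip(f,\cdot)$ is integrable, the \emph{exponent of the base} is
\[
\lambda^+=\inf_{n\ge1}\frac1n\int\log^+\lip(f^n,x)\,d\mu(x).
\]
We define $\lambda^-$ in the same way from $f^{-1}$. For a $C^1$ map of a closed
manifold, $\lambda^+$ is the positive part of the top Lyapunov exponent of $Df$.
For an $L$-Lipschitz map, $\lambda^+\le\log^+L$.

\subsection{Statement of the results}

Write $s>0$ as $j+\alpha$ with $j$ an integer and $0<\alpha\le1$. By $C^s$ we
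mean the class $C^{j,\alpha}$. A function is \emph{$C^s$ on a compact set} if it
is $s$-H\"older there (for $s\le1$), or if it is the restriction of a $C^s$
function on the manifold $M$ (for $s>1$). It is \emph{$C^s$ on large sets} if it
is $C^s$ on compact sets of measure arbitrarily close to $1$. We identify
subspaces with their orthogonal projections, so these terms apply to $F^i$ and
$E^i$.

\subsubsection{The case of H\"older cocycles}

\begin{maintheorem}\label{thm:holder}
Let $0<s\le1$, and let $\log^+\Lip(f,\cdot)$ and $\log^+\Hol_s(A,\cdot)$ be
integrable.
\begin{enumerate}
\item If $s\lambda^+<\gamma_i$, then $F^i$ is $s$-H\"older on large sets.
\item Suppose also that $f$ is invertible and $\log^+\Lip(f^{-1},\cdot)$ is
integrable. If $s\lambda^+<\gamma_i$ and $s\lambda^-<\gamma_{i-1}$, then $E^i$
is $s$-H\"older on large sets.
\end{enumerate}
\end{maintheorem}

The hypotheses allow discontinuities and unbounded derivatives, as for interval
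exchanges or the Gauss map. Some assumption on $f^{-1}$ is needed in (2); see
Example~\ref{ex:inverse}. Such an assumption is implicit in \cite{ABF} and
explicit in \cite{LZ}.

\begin{remark}
Let $A$ be bounded and $\nu$-H\"older, and let $f$ be $L$-Lipschitz with $L>1$.
The exponent for $F^i$ in \cite{ABF,LZ} has the form
$\nu\gamma_i/(\log a-\chi_i)$, where $a^n$ bounds the H\"older constant of
$A^n$. In \cite{LZ} one takes $a>L^\nu\sup\|A\|$. That exponent is therefore at
most
\[
\frac{\nu\gamma_i}{\gamma_i+\nu\log L}
<\min\Big\{\nu,\frac{\gamma_i}{\lambda^+}\Big\}.
\]
Theorem~\ref{thm:holder} gives every exponent below the right-hand side. It
gives $\nu$ itself when $\nu\lambda^+<\gamma_i$.
\end{remark}

\subsubsection{The case of smooth cocycles}

\begin{maintheorem}\label{thm:smooth}
Let $M$ be a closed manifold, let $s>1$, and let $f$ and $A$ be of class $C^s$.
\begin{enumerate}
\item If $s\lambda^+<\gamma_i$, then $F^i$ is $C^s$ on large sets.
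\item If $f$ is a $C^s$ diffeomorphism, $s\lambda^+<\gamma_i$ and
$s\lambda^-<\gamma_{i-1}$, then $E^i$ is $C^s$ on large sets.
\end{enumerate}
If $f$ and $A$ are $C^\infty$, then \emph{(1)} holds with $s=\infty$ when
$\lambda^+=0$, and \emph{(2)} holds with $s=\infty$ when
$\lambda^+=\lambda^-=0$.
\end{maintheorem}

For example, the Oseledets subspaces of any smooth quasi-periodic cocycle agree
with $C^\infty$ functions off sets of arbitrarily small measure. No arithmetic
condition on the frequency is needed. Both theorems extend to vector bundles,
flows and non-ergodic measures, and Theorem~\ref{thm:holder} extends to the
operator cocycles of \cite{DF,LZ}; see Section~\ref{sec:ext}.

\subsubsection{Optimality}

The conditions on $s$ cannot be relaxed, even if one fixes the base and asks
only for a set of positive measure.

\begin{maintheorem}\label{thm:sharp}
Let $f$ be any $C^\infty$ diffeomorphism of a closed manifold, and let $\mu$ be
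an ergodic absolutely continuous invariant probability measure with
$\lambda^+>0$. For all $\gamma_1,\gamma_2\in(0,\infty)$ there is a $C^\infty$
cocycle $A:M\to\operatorname{GL}(3,\RR)$ with exponents $-\gamma_1,0,\gamma_2$
such that:
\begin{enumerate}
\item if $s\lambda^+>\gamma_2$, then $F^2$ is $C^s$ on no set of positive
measure;
\item if $s\lambda^+>\gamma_2$ or $s\lambda^->\gamma_1$, then $E^2$ is $C^s$ on
no set of positive measure.
\end{enumerate}
\end{maintheorem}

For every $s$, the conclusion can also fail in the borderline case
$s\lambda^+=\gamma_i$; see Example~\ref{ex:endpoint}.

\subsection{The Kontsevich-Zorich cocycle}

Let $\cH$ be a connected component of a stratum of unit area abelian
differentials of genus at least $2$, with the Masur-Veech measure $\mu$. Let $V$
be the symplectic complement of the tautological plane in the real Hodge bundle,
and let $N$ be its rank. Over the Teichm\"uller flow
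$g_t=\operatorname{diag}(e^t,e^{-t})$, the exponents on $V$ are simple \cite{AV}
and lie in $(-1,1)$ \cite{Fo}. Let $r_\theta$ be the rotation by $\theta$. The
Gauss-Manin connection identifies $V_{r_\theta x}$ with $V_x$.

\begin{maintheorem}\label{thm:KZ}
For almost every $x\in\cH$, the critical H\"older exponents of the maps
\[
\theta\mapsto F^i(r_\theta x)\quad(1\le i<N),\qquad
\theta\mapsto E^i(r_\theta x)\quad(1\le i\le N)
\]
are $\frac12\gamma_i$ and $\frac12\min\{\gamma_{i-1},\gamma_i\}$ respectively.
That is, for smaller $s$ the map is $s$-H\"older on compact sets of nearly full
Lebesgue measure. For larger $s$ it is $s$-H\"older on no set of positive
measure.
\end{maintheorem}

The lower bound is the one in \cite[Section 5]{ABF}, with the exponents there
read multiplicatively. The upper bound is the new assertion. With the values of
\cite{Ba}, the critical exponent is $1/3$ in $\cH(2)$ and $1/2$ in $\cH(1,1)$.
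We prove the upper bound for almost every disk only, and we do not decide what
happens at the critical exponent itself.

\section{Preliminary results and definitions}\label{sec:prelim}

The five lemmas of this section are proved in Section~\ref{sec:lemmata}.

\subsection{Regular blocks}

The first lemma collects standard facts of Pesin theory; compare \cite{DF}.

\begin{lemma}\label{le:temper}
\begin{enumerate}
\item Let $B$ be a cocycle over $f$ on a measurable vector bundle, with
$\log^+\|B\|\in L^1(\mu)$ and top exponent at most $\beta\in\RR$. For
$\epsilon>0$ and almost every $x$ there is $\ell$ such that
\begin{equation}\label{eq:temper}
\|B^{n-j}(x_j)\|\le\ell e^{\epsilon n+\beta(n-j)}\qquad(0\le j\le n).
\end{equation}
\item Let $1\le i<k$. The map
$\bar A^n(x):\RR^N/F^i_x\to\RR^N/F^i_{x_n}$ induced by $A^n(x)$ is invertible,
and $\limsup\frac1n\log\|\bar A^n(x)^{-1}\|\le-\chi_{i+1}$ almost everywhere.
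\end{enumerate}
\end{lemma}

The second says that the infinitesimal exponent of the base controls all
distances.

\begin{lemma}\label{le:base}
Let $\log^+\Lip(f,\cdot)$ be integrable. For $\epsilon>0$ and almost every $x$
there is $\ell$ such that
\[
d(x_n,y_n)\le\ell e^{(\lambda^++\epsilon)n}d(x,y)
\qquad\text{for all }y\in M,\ n\ge0.
\]
\end{lemma}

Given finitely many bounds of this kind, a \emph{regular block} is a compact set
on which they all hold with the same $\ell\ge1$. There are regular blocks of
measure arbitrarily close to $1$.

\subsection{H\"older estimates for slow subspaces}

Instead of comparing two long products, as in \cite{Br,ABF}, we compare their
factors one at a time. This idea, like Lemma~\ref{le:prod} below, is in the
spirit of Ruelle's perturbation theorem \cite[Section 4]{Ru}.

\begin{lemma}\label{le:tele}
Let $A_n,A_n'$, $n\ge0$, be bounded operators on a Banach space. Let $F_n$ be
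closed subspaces with $A_nF_n\subset F_{n+1}$, such that the induced maps
$\bar A_n$ between the quotients are invertible. Suppose that, for some $a<b$,
some vector $v$ and all $n\ge0$,
\[
\|(\bar A_{n-1}\cdots\bar A_0)^{-1}\|\le\ell e^{-bn},\qquad
\|A'_{n-1}\cdots A'_0v\|\le\ell e^{an}.
\]
Then
\[
\dist(v,F_0)\le\ell^2e^{-b}\sum_{n\ge0}e^{-(b-a)n}\|A_n-A'_n\|.
\]
\end{lemma}

\subsection{Estimates for derivatives}

Fix $s>1$, put $\sigma=\min\{1,s-1\}$, and let $\mathbb B$ be the closed unit
ball of $\RR^m$. We give a matrix-valued $C^s$ function on $\mathbb B$ the norm
of the operator of multiplication by it, acting on vector-valued $C^s$
functions. This norm is equivalent to the usual one and is submultiplicative. It
dominates the supremum norm, and on constants it is the matrix norm. For a
function $u$ on the ball of radius $\rho$ about $x$, set
\[
\|u\|_{x,\rho}=\|z\mapsto u(x+\rho z)\|_{C^s(\mathbb B)}.
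\]

\begin{lemma}\label{le:orbit}
Let $f:\RR^m\to\RR^m$ and a matrix function $U$ on $\RR^m$ have finite $C^s$
norms. Let $\lambda\ge0$, $\ell\ge1$, $\kappa>0$ and
$0<\epsilon<\sigma\kappa/4$, and put $\rho_n=e^{-(\lambda+\kappa)n}$. There are
$n_0$ and $C$ with the following property. If \eqref{eq:temper} holds at $x$ for
$B=Df$ and $\beta=\lambda$, then for $n\ge n_0$ and $0\le j\le n$,
\[
\|f^j-x_j\|_{x,\rho_n}\le e^{-\kappa n/2},\qquad
\|U\circ f^j-U(x_j)\|_{x,\rho_n}\le Ce^{-\kappa n/2}.
\]
\end{lemma}

\begin{lemma}\label{le:prod}
Let $B_j,Z_j$, $0\le j<n$, lie in a unital normed algebra. Suppose that
$\|B_{j-1}\cdots B_l\|\le Ke^{\beta(j-l)}$ for $0\le l\le j\le n$, that
$\|Z_j\|\le\eta$, and that $nK\eta e^{-\beta}\le1$. Then
\[
\|(B_{n-1}+Z_{n-1})\cdots(B_0+Z_0)-B_{n-1}\cdots B_0\|
\le2nK^2\eta\,e^{\beta(n-1)}.
\]
\end{lemma}

\begin{remark}\label{rmk:smoothop}
Let $u$ be $C^s$ on a compact set $\Lambda$, for any $s>0$, with values in a
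submanifold $S$ of a Euclidean space. If $\Psi$ is smooth on $S$, then
$\Psi\circ u$ is $C^s$ on $\Lambda$. Indeed, near $u(\Lambda)$ the map $\Psi$
extends to a compactly supported smooth function on the ambient space. This
applies to passing from a Pl\"ucker vector to a subspace. As observed in
\cite[Section 5]{ABF}, it also applies to intersecting two transverse subspaces.
\end{remark}

\section{Regularity of the Oseledets splitting on regular blocks}\label{sec:reg}

We may assume $1\le i<k$ when treating $F^i$. Constants $C$ may depend on the
block, but not on $n$ or on the points of the block.

\subsection{The case of non-invertible base: H\"older regularity}

Choose real numbers $\chi_i<a<b<\chi_{i+1}$ and $\epsilon>0$ with
$b-a>s\lambda^++3\epsilon$. Take a regular block $\Lambda$ on which
Lemma~\ref{le:base} holds and, for all $n\ge0$,
\begin{gather}
\|A^n(x)|F^i_x\|\le\ell e^{an},\qquad
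\|\bar A^n(x)^{-1}\|\le\ell e^{-bn},\label{eq:block}\\
\|A(x_n)\|\le\ell e^{\epsilon n},\qquad
\Hol_s(A,x_n)\le\ell e^{\epsilon n}.\notag
\end{gather}
The last two bounds come from Birkhoff's theorem. For $x,y\in\Lambda$,
\[
\|A(x_n)-A(y_n)\|\le2\ell e^{\epsilon n}\min\{1,\|A(x_n)-A(y_n)\|\}
\le2\ell^3e^{(s\lambda^++3\epsilon)n}d(x,y)^s .
\]
Apply Lemma~\ref{le:tele} with $A_n=A(x_n)$, $A'_n=A(y_n)$, $F_n=F^i_{x_n}$ and
a unit vector $v\in F^i_y$. The series converges, so
$\dist(v,F^i_x)\le Cd(x,y)^s$. Exchanging $x$ and $y$ proves
Theorem~\ref{thm:holder}(1).

\subsection{The case of non-invertible base: higher regularity}\label{sec:high}

Embed $M$ in $\RR^m$. Extend $f$ and $A$ to compactly supported $C^s$ maps on
$\RR^m$, by composing with a tubular projection and multiplying by a cutoff. The
top exponent of $Df$ is then at most $\lambda=\lambda^+$.

Choose a finite $\gamma\le\gamma_i$ and $\kappa>0$ with
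\begin{equation}\label{eq:kappa}
s(\lambda+\kappa)<\gamma-\kappa ,
\end{equation}
and put $\epsilon=\sigma\kappa/10$ and $\rho_n=e^{-(\lambda+\kappa)n}$. Let $p$
be the codimension of $F^i$, and let $B=\wedge^pA$. The top exponent $\beta$ of
$B$ is the sum of the $p$ largest exponents of $A$, and it is finite. The top
exponent of $\wedge^2B$ is at most $2\beta-\gamma$.

\smallskip\noindent\emph{Step 1: approximations.}
Let $w,\xi$ be independent, uniformly distributed unit vectors of
$\wedge^p\RR^N$. For any matrix $T\ne0$, the probability that
$|\langle w,T\xi\rangle|\le\delta\|T\|$ is $O(\sqrt\delta)$, uniformly in $T$.
By the Borel-Cantelli lemma and Fubini's theorem, we can therefore fix $w$ and
$\xi$ such that
\[
c_n(x)=\langle w,B^n(x)\xi\rangle\quad\text{satisfies}\quad
\tfrac1n\log|c_n(x)|\to\beta\quad\mu\text{-almost everywhere}.
\]
Set $v_n=(B^n)^Tw$, and $h_n=v_n/c_n$ where $c_n\ne0$. Then
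$\langle h_n,\xi\rangle=1$. Writing $\iota_\xi$ for contraction with $\xi$, we
have
\begin{equation}\label{eq:wedge}
h_{n+1}-h_n=\frac{\iota_\xi(v_n\wedge v_{n+1})}{c_nc_{n+1}},\qquad
v_n\wedge v_{n+1}=(\wedge^2B^n)^T\big(w\wedge(B\circ f^n)^Tw\big).
\end{equation}
Take a regular block $\Lambda$ of Oseledets regular points on which
\eqref{eq:temper} holds for $Df$, $B$ and $\wedge^2B$, with rates $\lambda$,
$\beta$ and $2\beta-\gamma$. We also require
$|c_n(x)|\ge e^{(\beta-\epsilon)n}$ for $x\in\Lambda$ and $n\ge\ell$.

\smallskip\noindent\emph{Step 2: the estimate at scale $\rho_n$.}
Let $x\in\Lambda$, and let $n$ be large, uniformly in $x$. By
Lemma~\ref{le:orbit}, for $j\le n$ the functions $B\circ f^j$ and
$\wedge^2B\circ f^j$ differ from their values at $x$ by at most
$\eta=Ce^{-\kappa n/2}$ in the norm $\|\cdot\|_{x,\rho_n}$.
Lemma~\ref{le:prod}, with $K=\ell e^{\epsilon(n+1)}$, gives for
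$n'\in\{n,n+1\}$
\[
\|c_{n'}-c_{n'}(x)\|_{x,\rho_n}\le Cne^{(\beta+2\epsilon-\kappa/2)n}
\le\tfrac12|c_{n'}(x)| .
\]
So $c_{n'}$ has no zero on the ball, and the Neumann series gives
$\|1/c_{n'}\|_{x,\rho_n}\le Ce^{-(\beta-\epsilon)n}$. The same two lemmas give
\[
\|\wedge^2B^n\|_{x,\rho_n}\le Ce^{(2\beta-\gamma+\epsilon)n},\qquad
\|B\circ f^n\|_{x,\rho_n}\le C.
\]
By \eqref{eq:wedge} there is $n_0$ such that
\begin{equation}\label{eq:incr}
\|h_{n+1}-h_n\|_{x,\rho_n}\le Ce^{-(\gamma-\kappa)n}
\qquad(x\in\Lambda,\ n\ge n_0).
\end{equation}

\smallskip\noindent\emph{Step 3: gluing.}
Let $\zeta_n$ be the indicator function of the $\rho_n/3$-neighborhood of
$\Lambda$, mollified at radius $\rho_n/6$. It equals $1$ near $\Lambda$, its
support lies within $\rho_n/2$ of $\Lambda$, and
$\|\zeta_n\|_{x,\rho_n}\le C$. Put $u_n=\zeta_n\cdot(h_{n+1}-h_n)$, extended by
zero.

Any ball of radius $\rho_n/4$ that meets the support of $u_n$ lies in a ball of
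radius $\rho_n$ centered in $\Lambda$. Undoing the rescaling in \eqref{eq:incr}
therefore gives
\[
\|u_n\|_{C^s(\RR^m)}\le C\rho_n^{-s}e^{-(\gamma-\kappa)n}.
\]
For pairs of points more than $\rho_n/4$ apart, the H\"older quotient is bounded
using the supremum of the top derivative. By \eqref{eq:kappa} these norms are
summable. Hence
\[
h=\zeta_{n_0}h_{n_0}+\sum_{n\ge n_0}u_n
\]
is $C^s$ on $\RR^m$. On $\Lambda$ it equals $\lim h_n$, so it does not vanish
there.

\smallskip\noindent\emph{Step 4: the limit.}
Let $x\in\Lambda$, $u\in F^i_x$ and $\omega\in\wedge^{p-1}\RR^N$. The growth
rate of $B^n(x)(u\wedge\omega)$ is at most
$\chi_i+(\beta-\chi_{i+1})\le\beta-\gamma$. Thus
\[
\langle h(x),u\wedge\omega\rangle
=\lim_{n\to\infty}\frac{\langle w,B^n(x)(u\wedge\omega)\rangle}{c_n(x)}=0 .
\]
So $h(x)$ is a Pl\"ucker vector of $(F^i_x)^\perp$. Remark~\ref{rmk:smoothop}
now proves Theorem~\ref{thm:smooth}(1).

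Finally, let $f$ and $A$ be $C^\infty$ and $\lambda^+=0$. Carry out the
construction for $s=2,3,\dots$, with blocks whose complements have small total
measure, and let $\Lambda$ be their intersection. The functions $h_n$ do not
depend on $s$. At $x\in\Lambda$, the derivatives of order $j<s$ of the $s$th
extension equal $\lim_nD^jh_n(x)$. These limits therefore form a Whitney field
of every finite order on $\Lambda$. Whitney's theorem \cite{Wh} extends this
field to a $C^\infty$ function.

\subsection{The case of invertible base}

As in \cite{DF}, consider the adjoint cocycle $A^*(x)=A(f^{-1}(x))^T$ over
$f^{-1}$. It has the same exponents as $A$, and the $(i-1)$st space of its
filtration is $(G^i_x)^\perp$ \cite[Section 3]{DF}. It satisfies the hypotheses
of the relevant theorem, since
\[
\Hol_s(A^*,x)\le\Hol_s(A,f^{-1}(x))\Lip(f^{-1},x)^s\qquad(s\le1).
\]
By part (1), $G^i$ is $C^s$ on large sets when $s\lambda^-<\gamma_{i-1}$. Now
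$E^i=F^i\cap G^i$ and $F^i+G^i=\RR^N$. Remark~\ref{rmk:smoothop} completes the
proofs of Theorems~\ref{thm:holder} and~\ref{thm:smooth}. \qed

\subsection{Further cases}\label{sec:ext}

\emph{Vector bundles.} Embed a smooth bundle $\mathcal V$ over a closed manifold
in $M\times\RR^N$, and extend the cocycle by zero on $\mathcal V^\perp$. This
adds only the exponent $-\infty$, and it replaces $F^i$ by
$F^i\oplus\mathcal V^\perp$. So the theorems hold on $\mathcal V$. In particular
they apply to the derivative of a $C^{1+s}$ map.

\emph{Non-ergodic measures and flows.} For a general invariant measure, let
$\lambda^+(x)=\lim\frac1n\log^+\lip(f^n,x)$. Lemmas~\ref{le:temper}
and~\ref{le:base} hold on each invariant set, with upper bounds for the rates on
that set. The set $\{s\lambda^+(x)<\gamma_i(x)\}$ is a countable union of
invariant sets on each of which $\dim F^i$ is constant and the proofs above work
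with one choice of constants. In Section~\ref{sec:high}, first choose rational
$\lambda\ge\lambda^+(x)$, $\gamma\le\gamma_i(x)$ and $\kappa$, and then a
rational $\beta$ with $\beta-\epsilon<\beta(x)\le\beta$. Finitely many disjoint
compact blocks nearly exhaust the set. So $F^i$ is $C^s$ on large subsets of it,
and similarly for $E^i$. Cocycles over flows are covered by passing to time one.

\emph{Operator cocycles.} Lemma~\ref{le:tele} holds in Banach spaces. In the
settings of \cite{DF,LZ}, the tempered estimates proved there give
\eqref{eq:block} for the cocycle and for its adjoint, acting on annihilators.
Passing to annihilators preserves the gap between subspaces. In place of
Remark~\ref{rmk:smoothop}, one uses
\[
\dist(v,E^i_x)\le C\big(\dist(v,F^i_x)+\dist(v,G^i_x)\big),
\]
where $C$ bounds the Oseledets projections on the block. So
Theorem~\ref{thm:holder} holds for the finite-dimensional Oseledets subspaces in
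those settings.

\section{Proofs of the lemmata}\label{sec:lemmata}

\begin{proof}[Proof of Lemma~\ref{le:temper}]
(1) The function $u(x)=\log\sup_{n\ge0}e^{-(\beta+\epsilon)n}\|B^n(x)\|$ is
nonnegative and almost everywhere finite. It satisfies
$u-u\circ f\le\log^+\|B\|+|\beta|$. By Birkhoff's theorem,
$(u-u\circ f^j)/j$ converges almost everywhere. It tends to $0$ in measure, so
the limit is $0$. Thus $u(x_j)\le\log\ell+\epsilon j$, which gives
\eqref{eq:temper}.

(2) Let $0\ne v\perp F^i_x$. Let $P_n$ be the orthogonal projection on
$F^i_{x_n}$, and put $v_n=(I-P_n)A^n(x)v$. Then
\[
A^n(x)v=v_n+\sum_{j<n}A^{n-1-j}(x_{j+1})P_{j+1}A(x_j)v_j .
\]
Suppose $\|v_n\|=O(e^{cn})$ with $\chi_i<c<\chi_{i+1}$. Part (1) for $A|F^i$
then shows that $A^n(x)v$ has growth rate at most $c$, which is false. So every
exponent of the quotient cocycle is at least $\chi_{i+1}$. These exponents are
the growth rates of its singular values, and (2) follows.
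\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:base}]
For $0<r\le1$ put $d_r=\min\{d,r\}$ and
\[
a_n(x)=\log^+\sup_{y\ne x}\frac{d_r(x_n,y_n)}{d_r(x,y)} .
\]
This sequence is subadditive. The quotient is at most $1$ when $d(x,y)\ge r$.
Hence
\[
a_n(x)\le\log^+\sup_{0<d(x,y)<r}\frac{d(x_n,y_n)}{d(x,y)}
\le\sum_{j<n}\log^+\Lip(f,x_j).
\]
As $r\to0$, the middle term decreases to $\log^+\lip(f^n,x)$. By dominated
convergence we can fix first $n$ and then $r$ so that
$\frac1n\int a_n\,d\mu<\lambda^++\epsilon$. Kingman's theorem gives
$\lim a_n/n<\lambda^++\epsilon$ almost everywhere. Since $rd\le d_r\le d$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tele}]
Put $v_n=A'_{n-1}\cdots A'_0v$ and
$w_n=(\bar A_{n-1}\cdots\bar A_0)^{-1}[v_n]$, where brackets denote classes in
the quotient. Then $\|w_0\|=\dist(v,F_0)$, and
$\|w_n\|\le\ell^2e^{-(b-a)n}\to0$. Moreover
\[
w_{n+1}-w_n=(\bar A_n\cdots\bar A_0)^{-1}\big[(A'_n-A_n)v_n\big].
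\]
Summing the norms of these differences proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:orbit}]
All norms of functions are in $C^s(\mathbb B)$. Let $y:\mathbb B\to\RR^m$ have
norm $t\le1$, and let $a\in\RR^m$. We claim that
\begin{equation}\label{eq:comp}
\|U(a+y)-U(a)\|\le Ct,\qquad
\|f(a+y)-f(a)-Df(a)y\|\le Ct^{1+\sigma}.
\end{equation}
For $y(z)=tz$ these bounds follow by differentiating. The general case follows
by composing with $y/t$. Indeed, since $s\ge1$, composition with a map of norm
at most $1$ is uniformly bounded on $C^s(\mathbb B)$.

Put $y_j(z)=f^j(x+\rho_nz)-x_j$ and $R_j=y_{j+1}-Df(x_j)y_j$. Then
\[
y_j=\rho_nDf^j(x)z+\sum_{l<j}Df^{j-l-1}(x_{l+1})R_l .
\]
Let $K=\ell e^{\epsilon n}$ and $\tau=2K\|z\|e^{-\kappa n}$, where $\|z\|$ is
the norm of the identity map. For large $n$ we have $\tau\le e^{-\kappa n/2}$.
We show by induction that $\|y_j\|\le\tau e^{-\lambda(n-j)}$ for $j\le n$.

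The first term in $y_j$ has norm at most half of this bound. By
\eqref{eq:comp} and the inductive hypothesis,
$\|R_l\|\le C\tau^{1+\sigma}e^{-\lambda(n-l)}$ for $l<j$. So the sum has norm at
most
\[
CnK\tau^\sigma\cdot\tau e^{-\lambda(n-j)}.
\]
Since $nK\tau^\sigma=O(ne^{(2\epsilon-\sigma\kappa)n})\to0$, the induction
closes for large $n$. This proves the first estimate. The second follows from it
and \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:prod}]
Expand the product. A term with $r$ factors $Z_j$ has norm at most
$K^{r+1}\eta^re^{\beta(n-r)}$. So the terms with $r\ge1$ contribute at most
$Ke^{\beta n}\big((1+K\eta e^{-\beta})^n-1\big)$. Now use $e^u-1\le2u$ for
$0\le u\le1$.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

Let $f$ and $\mu$ be as in Theorem~\ref{thm:sharp}, and put
$\lambda=\lambda^+$. We embed $M$ in $\RR^m$ and extend $f$ as in
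Section~\ref{sec:high}. Pesin's entropy formula, valid for absolutely continuous
invariant measures \cite{Ma}, gives $h_\mu(f)>0$. Applied to $f^{-1}$, it shows
that $\lambda^->0$ as well.

\subsection{A preliminary lemma on recurrence}

\begin{lemma}\label{le:rec}
For almost every $x$ we have $x_k\ne x$ for all $k\ne0$, and
$\frac1{|k|}\log|x_k-x|\to0$ as $k\to\pm\infty$.
\end{lemma}

\begin{proof}
Periodic points form a null set, since the entropy is positive. By symmetry it
suffices to treat $k\to+\infty$.

Take a finite partition $\mathcal P$ with $h_\mu(f,\mathcal P)>0$, generated by
small balls. Choose the radius of each ball $B(a,r)$ to be a point of
differentiability of $r\mapsto\mu(B(a,r))$. The $\delta$-neighborhood of the
boundary spheres then has measure $O(\delta)$. By the Borel-Cantelli lemma, the
distance from $x_j$ to these spheres is at least $c(x)(j+1)^{-2}$, with
$c(x)>0$ almost everywhere.

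Suppose that $|x_k-x|<e^{-\kappa k}$ for some $\kappa>0$ and infinitely many
$k$. Since $f$ is Lipschitz, there is $c_0\in(0,1)$ such that
$|x_{k+j}-x_j|<e^{-\kappa k/2}$ for these $k$ and all $j\le c_0k$. For large $k$,
the points $x$ and $x_k$ then have the same $\mathcal P$-name of length
$\lfloor c_0k\rfloor$. By the theorem of Ornstein and Weiss \cite{OW}, for almost
every $x$ the initial name of length $n$ first recurs at time
$e^{(h_\mu(f,\mathcal P)+o(1))n}$. So such $x$ form a null set.
\end{proof}

\subsection{Generic Weierstrass sums}

For $\gamma>0$ and $\phi\in C^\infty(M)$ put
\[
W_\phi=\sum_{n\ge0}e^{-\gamma n}\phi\circ f^n .
\]
The next proof combines a Baire argument with random signs, as in the classical
maximal principles of harmonic analysis.

\begin{proposition}\label{prop:W}
For a residual set of $\phi\in C^\infty(M)$ and every $s>\gamma/\lambda$, the
function $W_\phi$ is $C^s$ on no set of positive measure.
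\end{proposition}

\begin{proof}
It suffices to treat one rational $s>\gamma/\lambda$. Fix an integer $p>s$.

Choose finitely many smooth vector fields that span every tangent space. By
Fubini's theorem, some linear combination $X$ of them satisfies
$\frac1n\log\|Df^n(x)X(x)\|\to\lambda$ almost everywhere. Let $\Phi_t$ be its
flow, and put
\[
\Delta_tu=\sum_{l=0}^p(-1)^l\binom pl\,u\circ\Phi_{lt}.
\]
If $u\in C^s(M)$, then $|\Delta_tu|\le Ct^s$. For integers $R\ge1$ define
\[
\mathcal C_R=\big\{\phi:\ \mu\{|\Delta_tW_\phi|>Rt^s\}\le\tfrac1{10}
\text{ for all }0<t<1/R\big\}.
\]
These sets are closed, by Fatou's lemma.

\smallskip\noindent\emph{Step 1: if $W_\phi$ is $C^s$ on a set $S$ of positive
measure, then $\phi$ lies in some $\mathcal C_R$.}
H\"older functions extend from subsets, so in all cases $W_\phi$ agrees on $S$
with a function in $C^s(M)$. The identity
\[
W_\phi=\sum_{j<n}e^{-\gamma j}\phi\circ f^j+e^{-\gamma n}W_\phi\circ f^n
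\]
shows that the same holds on each $f^{-n}S$. By ergodicity, finitely many of
these sets cover all but an arbitrarily small measure.

By absolute continuity, $\mu(S'\setminus\Phi_t^{-1}S')\to0$ as $t\to0$ for every
measurable $S'$. So for small $t$, and for $x$ outside a set of small measure,
the points $\Phi_{lt}x$, $0\le l\le p$, all lie in one of these finitely many
sets. Hence $t^{-s}\Delta_tW_\phi$ is bounded in probability as $t\to0$, which
proves the claim.

\smallskip
It remains to show that $\mathcal C_R$ has empty interior. Suppose not. By
linearity there are $r$ and $\delta>0$ such that
\begin{equation}\label{eq:equi}
\mu\{|\Delta_tW_\phi|>2Rt^s\}\le\tfrac15
\qquad\text{whenever }\|\phi\|_{C^r}\le\delta,\ 0<t<1/R .
\end{equation}
Choose $\kappa>0$ with $\gamma+2\kappa r<s\lambda$. For large $n$ put
\[
t=e^{-(\lambda+\kappa)n},\qquad\rho=e^{-2\kappa n}.
\]

\smallskip\noindent\emph{Step 2: the point $x_n$ is isolated.}
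Fix $J\ge1$. Let $\Omega_n$ be the set of $x$ such that
\[
|f^j\Phi_{lt}x-x_n|>\rho\qquad
\text{for }0\le j<n+J,\ \ 0\le l\le p,\ \ (j,l)\ne(n,0).
\]
We claim that $\mu(\Omega_n)\to1$.

Apply Lemma~\ref{le:orbit} on a regular block of nearly full measure, with
regularity $2$ and with $\kappa/4$ in place of $\kappa$. On the ball of radius
$\rho'=e^{-(\lambda+\kappa/4)n}$ about $x$, it bounds $Df^j$ by $C/\rho'$ for
$j\le n$. It also bounds the Lipschitz constant of $Df^n$ there by
$C/\rho'^2$. Since $J$ is fixed and $f$ is Lipschitz, we get
\begin{equation}\label{eq:cluster}
|f^j\Phi_{lt}x-x_j|\le Ce^{-3\kappa n/4}\qquad(j<n+J).
\end{equation}
Off a set of measure tending to $0$, we have
$\|Df^n(x)X(x)\|\ge e^{(\lambda-\kappa/4)n}$. For $l\ge1$ and large $n$,
Taylor's formula then gives
\[
|f^n\Phi_{lt}x-x_n|\ge lt\|Df^n(x)X(x)\|-C(t/\rho')^2
\ge e^{-5\kappa n/4}-Ce^{-3\kappa n/2}>\rho .
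\]
This settles the case $j=n$.

By Lemma~\ref{le:rec} and the invariance of $\mu$, off a set of measure tending
to $0$ we have $|x_j-x_n|\ge e^{-\kappa n/2}$ for all $0\le j<n+J$ with
$j\ne n$. Together with \eqref{eq:cluster}, this settles the case $j\ne n$.

\smallskip\noindent\emph{Step 3: random signs.}
Take a smooth partition of unity $(\psi_b)$ on $M$ with supports of diameter at
most $\rho$, multiplicity at most $Q$, and $\|\psi_b\|_{C^r}\le C\rho^{-r}$.
Here $Q$ and $C$ do not depend on $\rho$. Choose $J$ so that
\[
\frac{2^pe^{-\gamma J}}{1-e^{-\gamma}}\le\frac1{2Q}.
\]
For a small constant $c>0$ independent of $n$, every function
$\phi=c\rho^r\sum_b\pm\psi_b$ has $\|\phi\|_{C^r}\le\delta$.

Given $x\in\Omega_n$, choose $b$ with $\psi_b(x_n)\ge1/Q$. Among the terms of
$\Delta_tW_{\psi_b}(x)$ with $j<n+J$, only the one with $(j,l)=(n,0)$ is
nonzero. The choice of $J$ bounds the remaining terms, so
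$|\Delta_tW_{\psi_b}(x)|\ge e^{-\gamma n}/(2Q)$. Of any two choices of signs
that differ only at $b$, at least one therefore gives
\[
|\Delta_tW_\phi(x)|\ge c\rho^re^{-\gamma n}/(2Q).
\]
Averaging over the signs, we find one $\phi$ for which this holds on a set of
measure at least $\mu(\Omega_n)/2$. For large $n$ this measure exceeds $1/5$.
Since $\rho^re^{-\gamma n}/t^s\to\infty$, this contradicts \eqref{eq:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\phi$ from Proposition~\ref{prop:W} for $(f,\gamma_2)$, and $\psi$ from
the same proposition for $(f^{-1},\gamma_1)$. Put
\[
W=\sum_{n\ge0}e^{-\gamma_2n}\phi\circ f^n,\qquad
U=\sum_{n\ge0}e^{-\gamma_1n}\psi\circ f^{-n},\qquad
A=\begin{pmatrix}e^{-\gamma_1}&\psi\circ f&0\\0&1&0\\
0&-e^{\gamma_2}\phi&e^{\gamma_2}\end{pmatrix}.
\]
The first and third coordinate axes are invariant, with exponents $-\gamma_1$
and $\gamma_2$. Also $A\cdot(U,1,W)^T=(U,1,W)^T\circ f$, and $U,W$ are bounded.
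So $E^2$ is spanned by $(U,1,W)$, and $F^2$ by $(1,0,0)$ and $(0,1,W)$. By
Remark~\ref{rmk:smoothop}, regularity of $F^2$ on a compact set passes to $W$,
and regularity of $E^2$ passes to both $U$ and $W$.
\end{proof}

Every function $u$ of class $C^\nu$ equals $W_\phi$ for the $C^\nu$ function
$\phi=u-e^{-\gamma}u\circ f$. So the subspaces cannot be expected to be more
regular than the cocycle either.

\subsection{Two examples}

\begin{example}[The borderline case]\label{ex:endpoint}
Let $f(x)=2x$ on $\RR/\mathbb Z$, with Lebesgue measure, and let $s>0$. Put
\[
T=2^{-s}\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\phi(x)=\begin{pmatrix}\cos2\pi x\\0\end{pmatrix},\qquad
A=\begin{pmatrix}1&0\\-T^{-1}\phi&T^{-1}\end{pmatrix}.
\]
Then $\gamma_1=s\log2=s\lambda^+$, and $F^1$ is spanned by $(1,W)$, where
$W=\sum_jT^j\phi\circ f^j$. The second coordinate of $W$ is
$u(x)=\sum_jj2^{-sj}\cos(2\pi2^jx)$.

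Let $\Delta_t$ be the ordinary difference of order $p>s$ with step
$t=2^{-n-1}$. It kills the terms with $j>n$. Summing the other terms gives
$\|\Delta_tu\|_\infty\le Cnt^s$. The term $j=n$ and orthogonality give
$\|\Delta_tu\|_2\ge cnt^s$. So $|\Delta_tu|\ge\frac c2nt^s$ on a set whose
measure is bounded below. By the argument of Step 1 in
Proposition~\ref{prop:W}, applied to $W$, the line $F^1$ is $C^s$ on no set of
positive measure.
\end{example}

\begin{example}[The hypothesis on $f^{-1}$]\label{ex:inverse}
Let $f$ be the left shift on $\{0,1\}^{\mathbb Z}$, with the uniform Bernoulli
measure. Write $x(n)$ for the coordinates, and put
$d(x,y)=\max\{w_n:x(n)\ne y(n)\}$, where $w_n=2^{-n}$ for $n\ge0$ and
$w_n=2^{-n^2}$ for $n<0$. Then $f$ is a $2$-Lipschitz homeomorphism.

For the Lipschitz cocycle
$A(x)=\left(\begin{smallmatrix}1/2&x(0)\\0&1\end{smallmatrix}\right)$, the line
$E^2$ has direction $(U,1)$, where $U(x)=\sum_{n\ge1}2^{1-n}x(-n)$. For all
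large $n$, a given set of positive measure contains two points that differ only
in the coordinate $-n$. Their distance is $2^{-n^2}$, while their values of $U$
differ by $2^{1-n}$. So $E^2$ is H\"older on no set of positive measure.
\end{example}

\section{The Kontsevich-Zorich cocycle}\label{sec:KZ}

\subsection{Some facts about the cocycle}

We pass to a finite cover to remove orbifold points. For $h\in\SL_2\RR$ we
identify $V_{hy}$ with $V_y$ by parallel transport, and we write
$\|\cdot\|_{hy}$ for the Hodge norm there. The map $g_1$ is ergodic. We use two
published results.

\begin{enumerate}
\item[(a)] Forni's estimate \cite{Fo}: $\|v\|_{hy}\le\|h\|\,\|v\|_y$.
\item[(b)] The theorem of Eskin, Filip and Wright \cite[Theorem 1.2]{EFW}: over
$\cH$, the algebraic hull of the Hodge bundle consists of all symplectic maps
that preserve the tautological plane. Hence the fiber at $y$ of any measurable
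$\SL_2\RR$-invariant subbundle of $\wedge^iV$ is preserved by $\Sp(V_y)$, for
almost every $y$.
\end{enumerate}

Let $u_\tau=\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$. If
$h$ is lower triangular, then $g_thg_{-t}$ is bounded for $t\ge0$, so
$F^i(hy)=F^i(y)$ by (a). For $|\theta|<\pi/2$, the matrix
$r_\theta u_{\tan\theta}$ is lower triangular. Therefore
\begin{equation}\label{eq:horo}
F^i(r_\theta y)=F^i(u_{-\tan\theta}y).
\end{equation}
Since $g_tr_{\pi/2}=r_{\pi/2}g_{-t}$ and the spectrum is symmetric, we also have
\begin{equation}\label{eq:rev}
E^i(y)=E^{N+1-i}(r_{\pi/2}y),\qquad\gamma_{N+1-i}=\gamma_{i-1}.
\end{equation}

Fix $1\le i<N$. At a regular point $y$ choose unit vectors $e_j\in E^j(y)$. In
the induced basis of $\wedge^iV_y$, let $\alpha_y$ and $\beta_y$ be the
coordinates along
\[
e_1\wedge\dots\wedge e_i\qquad\text{and}\qquad
e_1\wedge\dots\wedge e_{i-1}\wedge e_{i+1}.
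\]
Let $q_y(\tau)\in[0,\infty]$ be the value of $|\beta_y/\alpha_y|$ on a Pl\"ucker
vector of $F^i(u_\tau y)$, with the convention $0/0=0$. From
$u_\tau g_n=g_nu_{e^{-2n}\tau}$ we obtain
\begin{equation}\label{eq:scale}
q_{g_ny}(\tau)=\frac{\|e_{i+1}\|_{g_ny}}{\|e_i\|_{g_ny}}\;q_y(e^{-2n}\tau).
\end{equation}
The quotient here is $e^{(\gamma_i+o(1))n}$ as $n\to+\infty$. Put
\[
Q(y)=\int_{-1}^1\min\{1,q_y(\tau)\}\,d\tau .
\]

\begin{lemma}\label{le:Q}
$\int Q\,d\mu>0$.
\end{lemma}

\begin{proof}
Suppose that $Q=0$ almost everywhere. By \eqref{eq:scale}, for almost every $y$
we have $q_y(\tau)=0$ for almost every $\tau\in\RR$. Almost every
$h\in\SL_2\RR$ is a lower triangular matrix times some $u_\tau$. So $\beta_y$
vanishes on the Pl\"ucker vector of $F^i(hy)$ for almost every $h$.

Let $S_y$ be the smallest subspace of $\wedge^iV_y$ that contains this vector
for almost every $h$. It is the range of an average over $h$ of the orthogonal
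projections on these vectors, so it is measurable in $y$. It is
$\SL_2\RR$-invariant, by the right invariance of Haar measure. By Fubini's
theorem and this invariance, it contains $e_1\wedge\dots\wedge e_i$ for almost
every $y$. By (b), it is preserved by $\Sp(V_y)$.

The symplectic form pairs $e_j$ nontrivially only with $e_{N+1-j}$. So there is
a symplectic map that exchanges the lines $E^i$ and $E^{i+1}$, exchanges
$E^{N-i}$ and $E^{N+1-i}$, and preserves the other lines. If $i=N/2$, the two
exchanges are the same one. Otherwise, as $N$ is even, the indices $N-i$ and
$N+1-i$ are both less than $i$ or both greater than $i+1$. In either case the
map sends $e_1\wedge\dots\wedge e_i$ to a nonzero multiple of
$e_1\wedge\dots\wedge e_{i-1}\wedge e_{i+1}$. Thus $\beta_y$ does not vanish on
$S_y$, a contradiction.
\end{proof}

\subsection{The exact exponent on Teichm\"uller disks}

\begin{proof}[Proof of Theorem~\ref{thm:KZ}]
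By Lemma~\ref{le:Q} and Birkhoff's theorem, $Q(g_ny)\not\to0$ for almost every
$y$. By Fubini's theorem, almost every $x$ has the following property. For
almost every $\theta$, the point $y=r_\theta x$ is regular, satisfies
Lemma~\ref{le:temper}(2), and has $Q(g_ny)\not\to0$, for every $i$. Fix such an
$x$.

\smallskip\noindent\emph{The lower bound.}
We recall the argument of \cite{ABF}. Let $\chi_i<a<b<\chi_{i+1}$. Take a
compact set of directions, of nearly full measure, on which \eqref{eq:block}
holds at $r_\theta x$ with a fixed $\ell$. Let $\theta,\theta'$ belong to it,
with $e^{-2n-2}<|\theta-\theta'|\le e^{-2n}$. Then
$g_nr_{\theta-\theta'}g_{-n}$ is bounded. By (a), every unit vector
$v\in F^i(r_{\theta'}x)$ satisfies
\[
\ell^{-1}e^{bn}\dist(v,F^i(r_\theta x))\le\|v\|_{g_nr_\theta x}
\le C\|v\|_{g_nr_{\theta'}x}\le C\ell e^{an}.
\]
So $F^i$ is $\frac12(b-a)$-H\"older on this set. The bound for
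$E^i=F^i\cap G^i$ follows from \eqref{eq:rev} and Remark~\ref{rmk:smoothop}.

\smallskip\noindent\emph{The upper bound.}
Let $i<N$ and $2s>\gamma_i$. Suppose that either $F^i(r_\theta x)$ or
$E^i(r_\theta x)$ is $s$-H\"older on a set $K$ of positive measure. By Lusin's
theorem we may assume that $F^i(r_\theta x)$ is continuous on $K$. Choose a
density point $\theta\in K$ such that $y=r_\theta x$ has the property above.

For $\theta'\in K$ near $\theta$, the space $F^i(r_{\theta'}x)$ is the graph of
a linear map $L:F^i(y)\to G^{i+1}(y)$ with $\|L\|\le1$. Under either
assumption, this graph contains a vector $e_i+O(|\theta'-\theta|^s)$. Splitting
that vector along $F^i(y)\oplus G^{i+1}(y)$ gives
\[
\|Le_i\|=O(|\theta'-\theta|^s).
\]
On the Pl\"ucker vector of the graph, $\beta_y/\alpha_y$ is the coefficient of
$e_{i+1}$ in $Le_i$. By \eqref{eq:horo}, it follows that
$q_y(\tau)\le C|\tau|^s$ on a set of $\tau$ that has density $1$ at $0$.

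Now \eqref{eq:scale} gives
\[
q_{g_ny}(\tau)\le Ce^{(\gamma_i-2s+o(1))n}
\]
on a subset of $[-1,1]$ whose measure tends to $2$. Hence $Q(g_ny)\to0$, a
contradiction.

This proves the upper bound $\gamma_i/2$ for both $F^i$ and $E^i$. The upper
bound $\gamma_{i-1}/2$ for $E^i$ follows from \eqref{eq:rev}.
\end{proof}

\end{document}
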